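\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\coo}{\mathcal{O}}
\newcommand{\caa}{\mathcal{A}}
\newcommand{\cae}{\mathcal{E}}
\newcommand{\caf}{\mathcal{F}}
\newcommand{\cak}{\mathcal{K}}
\newcommand{\can}{\mathcal{N}}
\newcommand{\ideal}[1]{\mathcal{I}_{#1}}
\newcommand{\End}{\mathcal{E}nd\,}
\newcommand{\dcup}{\mathbin{\dot\cup}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Degree Four Space Curves as Covers of a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Nollet and Schlesinger on the Hilbert schemes $H_{4,g}$ of locally Cohen-Macaulay space curves: the list of irreducible components, and connectedness. Projection from a line turns a curve into an algebra of rank four on $\PP^1$. Connectedness then follows from two degenerations, without any classification, and the components are found by solving a few linear inequalities. The method also shows that one family in the original list is not a component.
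\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Locally Cohen-Macaulay curves of degree $d$ and arithmetic genus $g$ in $\PP^3$ form an open subscheme $H_{d,g}$ of the Hilbert scheme. The full Hilbert scheme is connected, but the deformations that prove this create embedded points, so connectedness of $H_{d,g}$ is a separate problem; see the survey \cite{H}. Martin-Deschamps and Perrin found a distinguished component of $H_{d,g}$, made of the extremal curves \cite{MDP}. Hartshorne, Lella and Schlesinger determined which components meet it \cite{HLS}, building on \cite{LS}. In degree three, Nollet found all the components and proved connectedness \cite{N}.

Degree four was treated by Nollet and Schlesinger. They listed the roughly $g^2/24$ components of $H_{4,g}$, with their dimensions and general curves \cite[6.1 and 6.2]{NS}, and deduced that $H_{4,g}$ is connected \cite[6.4]{NS}. They sort curves by their support and construct a separate deformation for each kind. Their proof draws on the classification in degree three, bounds for the Rao function, biliaison, and the theory of curves on double planes and double quadrics. We know of no other proof. The criterion of \cite{HLS} does not give one, since for $g\le-3$ one component of $H_{4,g}$ misses the extremal curves.

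Here we prove both theorems, in every characteristic, without these tools. A curve is an algebra $\caa$ of rank four on $\PP^1$ together with two generators (\S\ref{covers}), and the generators move freely in a vector space. Once they are general, rescaling them carries a nonplanar curve into one of two irreducible families of multiple lines, and a single example joins the two families (\S\ref{degen}). This proves connectedness (Theorem \ref{connected}), and a reader who wants only that result can skip \S\S\ref{pencils}--\ref{general}.

For the components (Theorem \ref{comps}), we encode the multiplication of $\caa$ by a pencil of conics. When three integers are fixed, the coefficients of the pencil also move freely in a vector space. We obtain irreducible strata whose dimensions are given by one formula (\S\ref{pencils}). Their general curves are read from one multiplication table (\S\ref{general}). Apart from special strata of thick $4$-lines and of double conics, every stratum is dense in a component.

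Our list differs from the table of \cite[6.2]{NS} in two places. First, the family called $G_{7,1}$ there is not a component: it lies in $G_{10,0}$ (Example \ref{correction}). Second, $G_{8,1}$ is already a component for $g=-5$; this agrees with the range of $a$ in that table, but not with its condition $g\le-6$. Every other entry is confirmed.

Several ingredients are borrowed. The description of quartic algebras by pairs of ternary quadratic forms is due to Casnati and Ekedahl \cite{CE} in the Gorenstein case, and to Bhargava \cite{B} and Wood \cite{W} in general. Table (\ref{table}) is Bhargava's up to normalization, and we prove the little we need about it. Strata defined by splitting types, and the count behind (\ref{dim}), are familiar for Hurwitz spaces \cite{DP}. Our second degeneration uses the weights of \cite{LS,HLS}. Proposition \ref{absorb}(2) uses Ferrand's doubling construction \cite{Fe} and recovers a case of \cite{HS}. Beyond textbook facts, the only theorem used without proof is that the Hilbert scheme of four points in $\mathbb{A}^2$ is irreducible \cite{F}.

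\medskip
\noindent{\bf Notation and conventions}\newline
The ground field $k$ is algebraically closed, of any characteristic. Curves are locally Cohen-Macaulay of pure dimension one, and genus means arithmetic genus. Throughout,
$$n=-g-3 .$$
A \emph{$d$-line} is a curve of degree $d$ supported on a line $Y$. Following \cite{BF}, it is \emph{thick} if it contains the scheme defined by $\ideal{Y}^2$, and \emph{quasiprimitive} otherwise. In the second case the saturated powers of the ideal of $Y$ filter the structure sheaf with quotients $\coo_Y$, $\coo_Y(a)$, $\coo_Y(2a+b)$, $\coo_Y(3a+c),\dots$, and the \emph{type} is $a$, $(a,b)$ or $(a,b,c)$ for $d=2,3,4$. A double line of type $a$ has genus $-a-1$. We write $\dcup$ for a disjoint union, and $C\cup_{rP}D$ for a union in which one curve is smooth and the other cuts the divisor $rP$ on it. A form of negative degree is zero.

\section{Curves as covers of a line}\label{covers}

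In this section we replace curves by algebras. Let $x,y,z,w$ be coordinates on $\PP^3$, and let $U\subset H_{4,g}$ be the open set of curves missing the line $z=w=0$, with its reduced structure. The connected group $PGL_4$ preserves each component of $H_{4,g}$ and moves any curve into $U$. Hence $U$ is dense.

Put $R=k[z,w]$, $\PP^1=\operatorname{Proj}R$ and $\coo=\coo_{\PP^1}$. The complement of the line $z=w=0$ is the total space of $\coo(1)^2$, with projection $\pi$ to $\PP^1$. A curve $C\in U$ is finite and flat over $\PP^1$. So $\caa=\pi_*\coo_C$ is a locally free algebra of rank four and degree $n$, and $x,y\in H^0(\caa(1))$ generate each of its fibres. Conversely, such an algebra with two generating sections defines a curve in $U$, and the same holds in families.

The ring $B=\bigoplus_j H^0(\caa(j))$ is a free graded $R$-module of rank four. Since $1\notin(z,w)B$, it has a homogeneous basis $1,\alpha_1,\alpha_2,\alpha_3$. Writing $\deg\alpha_i=-e_i$, we have
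$$
\cae:=\caa/\coo\cong\coo(e_1)\oplus\coo(e_2)\oplus\coo(e_3),\qquad
e_1\le e_2\le e_3,\qquad e_1+e_2+e_3=n .
$$
Note that $e_1\ge-1$ if and only if $H^1(\coo_C)=0$.

\begin{lemma}\label{special}
Suppose that $C\in U$ is not planar and $e_1\le-2$. Then $(e_1,e_2,e_3)=(-2,-1,-g)$. If $g\le0$, the coefficient of $\alpha_1$ in $\alpha_2^2$ is a nonzero constant.
\end{lemma}

\begin{proof}
An $R$-subalgebra of $B$ containing $B_1$ contains $x$ and $y$, so it has rank four. The span of $1$ and the $\alpha_i$ of degree $\le0$ is a subalgebra of smaller rank. It therefore does not contain $B_1$, and some $e_i$ equals $-1$. If $e_2\le-2$, then $\dim B_1=3$ and $C$ is planar. Thus $e_2=-1$.

Now $R+R\alpha_2+R\alpha_3$ contains $B_1$, so it is not a subalgebra, and $\alpha_1$ occurs in one of $\alpha_2^2$, $\alpha_2\alpha_3$, $\alpha_3^2$. These have degree $\le2$, whence $e_1=-2$ and $e_3=-g$. If $g\le0$, only $\alpha_2^2$ has degree two.
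\end{proof}

In particular a nonplanar curve has $g\le1$. For $g\le0$ the curves of the lemma are the ones called extremal in \cite{NS}.

\begin{lemma}\label{sections}
Let $\caa$ be a locally free algebra of rank four on $\PP^1$ with $e_1\ge-1$, and let $x,y\in H^0(\caa(1))$ be general.
\begin{enumerate}
\item The elements $1,x,y$ are linearly independent in every fibre.
\item Suppose that every fibre can be generated by two elements, and that all but finitely many are curvilinear, i.e.\ of embedding dimension $\le1$ at each point. Then $x,y$ generate every fibre.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $H^0(\caa(1))$ maps onto each fibre $A$. It is thus enough that the bad pairs have codimension $\ge1$ in $A\times A$ for every fibre, and codimension $\ge2$ for all but finitely many. For (1), dependent pairs in the three-dimensional space $A/k$ have codimension two. For (2), generation is an open condition. A pair that fails to generate a curvilinear algebra identifies two points or kills a tangent vector, so both its members lie in one of finitely many hyperplanes.
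\end{proof}

\section{Two degenerations to multiple lines}\label{degen}

This section contains the deformations needed for connectedness. Their targets are two irreducible families in $H_{4,g}$, for $g\le1$.

The first is the closed family $T$ of thick $4$-lines. A thick $4$-line on $Y$ is given by a surjection $\ideal{Y}^2/\ideal{Y}^3=\coo_Y(-2)^3\to\coo_Y(-g-1)$, up to a scalar. So $T$ is irreducible of dimension $4+3(2-g)-1=9-3g$.

The second is the family $X$ of curves defined by the ideals $(x^4,xy,y^2,Fx^3-Gy)$, where $F,G\in R$ are coprime forms of degrees $1-g$ and $3-g$. The algebra of such a curve is
$$\coo\oplus\coo(-1)x\oplus\coo(-2)x^2\oplus\coo(-g),$$
where $x^3$ and $y$ map onto the last summand through $G$ and $F$.

\begin{prop}\label{limits}
Let $C\in U$, and let $\Gamma$ be the connected component of $H_{4,g}$ containing $C$.
\begin{enumerate}
\item If $1,u,v$ are independent in every fibre for some $u,v\in B_1$, then $T\subset\Gamma$.
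\item If $1,u,u^2$ are independent in every fibre for some $u\in B_1$, then $X\subset\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
The pairs that generate $\caa$ form a nonempty open subset of $B_1\times B_1$, so they all define curves in $\Gamma$. Independence in every fibre is also an open condition, because $\PP^1$ is complete. We may therefore assume $(u,v)=(x,y)$ in (1), and $u=x$ in (2).

Give $x$ weight $1$ and $y$ weight $r$, where $r=1$ in (1) and $r=3$ in (2). Let $\caa_j\subset\caa$ be the subsheaf spanned by the monomials of weight $\le j$. In the two cases this filtration begins with the subbundles
$$
\langle1\rangle\subset\langle1,x,y\rangle
\qquad\text{and}\qquad
\langle1\rangle\subset\langle1,x\rangle\subset\langle1,x,x^2\rangle .
$$
The next term is all of $\caa$. Otherwise, in some fibre, the last space displayed would be a proper subalgebra containing $x$ and $y$.

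It follows that the Rees algebra $\bigoplus_{j\ge0}\caa_j\tau^j$ is locally free of rank four over $\coo[\tau]$. It is generated by $\tau x$ and $\tau^ry$, so it defines a morphism $\mathbb{A}^1\to U$. At $\tau=1$ we get $C$, and at $\tau=0$ we get the associated graded algebra. Since the degree remains $n$, its graded pieces are $\coo$, $\coo(-1)^2$, $\coo(-g-1)$ in case (1), and $\coo$, $\coo(-1)$, $\coo(-2)$, $\coo(-g)$ in case (2). The limit thus lies in $T$, respectively in $X$.
\end{proof}

\begin{example}\label{bridge}
For each $g\le0$ there is a curve satisfying both hypotheses. Let $Z$ be the double line of genus $g$ with ideal $(x^2,xy,y^2,w^{-g}x-z^{-g}y)$, and let $D$ be the conic $y-w=x^2+zx+w^2=0$. They meet in the reduced point $(0:0:1:0)$. The sequence
$$0\to\coo_C\to\coo_Z\oplus\coo_D\to k\to0$$
shows that $C=Z\cup D$ has genus $g$ and $H^1(\coo_C)=0$. So (1) applies by Lemma \ref{sections}.

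Consider the minimal polynomial of $x$ on the fibre of $C$ over $(z:w)$. Because of $D$, it is divisible by $t^2+zt+w^2$. Because of $Z$, it is divisible by $t^2$ if $z\ne0$, and by $t$ if $z=0$. In either case its degree is at least three, so (2) applies with $u=x$.
\end{example}

\section{The pencil of conics of a curve}\label{pencils}

We now cut $U$ into irreducible strata and find which of them can be nonempty. We assume $g\le0$ in this section and the next.

Consider a commutative algebra with basis $1,\alpha_1,\alpha_2,\alpha_3$ over a ring. There is a unique way to add scalars to the $\alpha_i$ so that $\alpha_1\alpha_3$ involves neither $\alpha_1$ nor $\alpha_3$, and $\alpha_2\alpha_3$ does not involve $\alpha_3$. We always normalize bases in this way. For $s=\sum s_i\alpha_i$ and $t=\sum t_i\alpha_i$, expand the determinant
$$
\omega(s,t)=\det(1,s,t,st)=\sum_{i\le j,\ l\le m}[ij,lm]\,s_is_jt_lt_m .
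$$
It depends only on the classes of $s$ and $t$ modulo scalars. The coefficients $[ij,lm]$ form an alternating $6\times6$ matrix, so $\omega$ lies in the second exterior power of the space of quadratic forms in $t_1,t_2,t_3$. Comparing coefficients gives, modulo scalars,
\begin{equation}\label{table}
\begin{aligned}
\alpha_1^2&\equiv([12,13]+[23,11])\,\alpha_1+[13,11]\,\alpha_2+[11,12]\,\alpha_3,\\
\alpha_1\alpha_2&\equiv[22,13]\,\alpha_1+[23,11]\,\alpha_2+[11,22]\,\alpha_3,\\
\alpha_2^2&\equiv[22,23]\,\alpha_1+([23,12]+[22,13])\,\alpha_2+[12,22]\,\alpha_3,\\
\alpha_1\alpha_3&\equiv[33,11]\,\alpha_2,\\
\alpha_2\alpha_3&\equiv[22,33]\,\alpha_1+[33,12]\,\alpha_2,\\
\alpha_3^2&\equiv[23,33]\,\alpha_1+[33,13]\,\alpha_2+([13,23]+[33,12])\,\alpha_3 .
\end{aligned}
\end{equation}
For $l\ne i$, the coefficient of $\alpha_l$ in $(\alpha_i\alpha_j)\alpha_l=\alpha_i(\alpha_j\alpha_l)$ expresses the scalar term of $\alpha_i\alpha_j$ as a quadratic form in the brackets. We complete (\ref{table}) by these expressions. Thus $\omega$ determines the multiplication.

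\begin{lemma}\label{quartic}
Over $k$, the table (\ref{table}) defines an associative algebra generated by two elements if and only if $\omega=Q_1\wedge Q_2$ for two independent quadratic forms $Q_1,Q_2$.
\end{lemma}

\begin{proof}
The decomposable elements form the cone over the Grassmannian of planes in $k^6$, which is closed and irreducible of dimension nine. For the algebra $k^4$, with three primitive idempotents as the $\alpha_i$, we find
$$\omega=(t_1t_2-t_2t_3)\wedge(t_1t_3-t_2t_3).$$
Changing the basis of $k^4/k$ gives a $GL_3$-orbit in the cone. It has dimension nine, because $\omega$ determines the multiplication and $k^4$ has finitely many automorphisms. So the orbit is dense, and associativity holds on the whole cone.

Conversely, an algebra with two generators is a limit of algebras isomorphic to $k^4$, by \cite{F}. Hence its $\omega$ lies in the cone. Finally, the only algebra of dimension four that needs three generators is $k\oplus\mathfrak m$ with $\mathfrak m^2=0$, and this is the algebra with $\omega=0$.
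\end{proof}

For $C\in U$, it follows that $\omega$ is a nowhere vanishing decomposable section of $\bigwedge^2(\Sym^2\cae^\vee)\otimes\det\cae$. It defines a rank two subbundle $\caf^\vee\subset\Sym^2\cae^\vee$ with $\det\caf\cong\det\cae$. Write
$$\caf\cong\coo(f_1)\oplus\coo(f_2),\qquad f=f_1\le f_2=n-f .$$
Then $\omega=Q_1\wedge Q_2$, where $Q_1=\sum a_{ij}t_it_j$ and $Q_2=\sum b_{ij}t_it_j$ have coefficients in $R$, and
\begin{equation}\label{degrees}
\begin{gathered}
{}[ij,lm]=a_{ij}b_{lm}-a_{lm}b_{ij},\\
\deg a_{ij}=f_1-e_i-e_j,\qquad \deg b_{ij}=f_2-e_i-e_j .
\end{gathered}
\end{equation}
We call $(Q_1,Q_2)$ a \emph{pencil}, and denote by $S(e_1,e_2;f)\subset U$ the \emph{stratum} of curves with the given invariants. Since $U$ is reduced, the same construction gives bundles $\cae$ and $\caf$ on $\PP^1\times U$. By semicontinuity the strata are locally closed, and
\begin{equation}\label{semi}
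e_1,\quad e_1+e_2\quad\text{and}\quad f\quad\text{cannot increase under specialization.}
\end{equation}

\begin{prop}\label{strata}
A nonempty stratum is irreducible, and its general curve comes from a general pencil with the degrees (\ref{degrees}). With $h(j)=\max(j-1,0)$, its dimension is
\begin{equation}\label{dim}
16+\sum_{l=1}^2\sum_{i\le j}h(e_i+e_j-f_l)-\sum_{i<j}h(e_j-e_i)-h(f_2-f_1).
\end{equation}
If $e_1\ge-1$, and some pencil has $\omega$ nowhere zero and gives an algebra with curvilinear general fibre, then the stratum is nonempty.
\end{prop}

\begin{proof}
Put $\mathcal V=\Sym^2\cae^\vee\otimes\caf$. Consider the quadruples $(Q_1,Q_2,x,y)$ such that $\omega$ vanishes nowhere and $x,y$ generate the algebra (\ref{table}). They form an open subset of the vector space $H^0(\mathcal V)\oplus H^0(\coo(1)\oplus\cae(1))^2$. By Lemma \ref{quartic} this open set maps onto the stratum, which gives the first assertion.

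A point of the fibre over $C$ amounts to a homogeneous basis of $B/R$ and a factorization of $\omega$. Different choices give different points, because an automorphism of $\caa$ fixing $x$ and $y$ is trivial. So the fibres have dimension $h^0(\End\cae)+h^0(\End\caf)-1$. Since $e_1\ge-2$, we have $h^0(\caa(1))=n+8$. The Euler characteristics of $\mathcal V$, $\End\cae$ and $\End\caf$ are $12-2n$, $9$ and $4$. The stratum therefore has dimension
$$16+h^1(\mathcal V)-h^1(\End\cae)-h^1(\End\caf),$$
which is (\ref{dim}). The last assertion follows from Lemmas \ref{quartic} and \ref{sections}(2).
\end{proof}

\begin{remark}\label{line}
Suppose that the three products $\alpha_i\alpha_3$ are scalars. By (\ref{table}) this happens when
\begin{equation}\label{shape}
a_{13}=a_{23}=a_{33}=b_{33}=0 .
\end{equation}
The identities $\alpha_3^2\alpha_i=\alpha_3(\alpha_3\alpha_i)$, for $i=1,2$, then show that these products are zero. So the span $\can$ of $\alpha_1,\alpha_2,\alpha_3$ is the annihilator of $\alpha_3$. It is thus the ideal of a line $Y\subset C$, and all the congruences (\ref{table}) are equalities.
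\end{remark}

\begin{prop}\label{numerics}
The invariants of a curve $C\in U$ satisfy one of the following.
\begin{enumerate}
\item $(e_1,e_2;f)=(-2,-1;-2)$.
\item $e_1=e_2=-1$ and $-2\le f\le n/2$. If $f\ge0$, then $C$ is a thick $4$-line.
\item $e_1\ge-1$, $e_2\ge0$, and
$$f\le e_2,\qquad f+2e_2\le n,\qquad f=2e_1\ \text{ or }\ f\ge e_1+e_2 .$$
\end{enumerate}
\end{prop}

\begin{proof}
If $e_1\le-2$, Lemma \ref{special} says that $(e_1,e_2)=(-2,-1)$ and that $[22,23]$ is a nonzero constant. So $a_{22}$ or $b_{22}$ is a nonzero constant, and one of the $f_l$ equals $-2$. The other is $n+2\ge-1$, and (1) holds.

Let $e_1\ge-1$. The form $Q_1$ vanishes at no point of $\PP^1$. Hence either $\deg a_{12}\ge0$, or $Q_1=a_{11}t_1^2$ with $a_{11}$ constant. In other words, $f\ge e_1+e_2$ or $f=2e_1$.

If $\deg b_{13}=e_2-f$ is negative, then $t_3$ does not occur in the pencil. By (\ref{table}) and Remark \ref{line}, we have $\can^2\subset\langle\alpha_3\rangle$ and $\can^3=0$. If $\deg b_{22}=n-f-2e_2$ is negative, then $t_1$ divides $Q_1$ and $Q_2$, and in the same way all products $\alpha_i\alpha_j$ other than $\alpha_1^2$ vanish. In both cases $\can^2$ has rank at most one, so the surjection
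$$\coo(-1)^2=\ideal{Y}/\ideal{Y}^2\to\can/\can^2$$
is an isomorphism. As $\can\cong\cae$, this forces $e_2=-1$, and in the first case $C$ is a thick $4$-line. This proves (2) and (3).
\end{proof}

\section{The general curve of a stratum}\label{general}

In this section we read the geometry of $C=\Spec\caa$ from (\ref{table}), for a general pencil. The descriptions do not depend on $x$ and $y$, since $\coo_C(1)$ is pulled back from $\PP^1$.

In every stratum considered here, $b_{11},b_{12},b_{22}$ have nonnegative degree, and general $a_{11},a_{12}$ have no common zero. At a given point, proportionality of $(b_{11},b_{12},b_{22})$ to $(a_{11},a_{12},a_{22})$ is then a condition of codimension two. So for a general pencil
\begin{equation}\label{nozero}
[11,12],\ [11,22]\ \text{and}\ [12,22]\ \text{have no common zero,}
\end{equation}
and in particular $\omega$ vanishes nowhere.

\begin{prop}\label{double}
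The following strata are nonempty. The general curve is $Z\cup D$, where $Z$ is a double line on a line $Y$ and $D$ is smooth of degree two. The divisor $Y\cap D$ on $D$ has degree $-f$, and $Z\cap D$ is twice this divisor.
$$
\begin{array}{l|l|l|l}
\text{stratum}&\text{range}&D&g(Z)\\ \hline
S(-2,-1;-2)&g\le-1&\text{conic}&g-3\\
S(-1,-1;-2)&g\le-2&\text{two skew lines}&g-2\\
S(-1,-1;-1)&g\le-2&\text{conic}&g-1\\
S(-1,0;-1)&g\le-3&\text{two skew lines}&g
\end{array}
$$
\end{prop}

\begin{proof}
Condition (\ref{shape}) holds for degree reasons; let $Y$ and $\can$ be as in Remark \ref{line}. In the four cases the degrees of $(a_{11},a_{12},a_{22};b_{13},b_{23})$ are
$$(2,1,0;1,0),\qquad(0,0,0;1,1),\qquad(1,1,1;0,0),\qquad(1,0,-1;1,0).$$
Let $D$ be the double cover $\xi^2-a_{12}\xi+a_{11}a_{22}=0$ of $\PP^1$. It is a smooth conic if $\deg a_{12}=1$, and two disjoint lines if $\deg a_{12}=0$. Substitution in (\ref{table}) shows that
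$$
\alpha_1\mapsto b_{13}\xi-a_{11}b_{23},\qquad
\alpha_2\mapsto b_{23}(\xi-a_{12})+a_{22}b_{13},\qquad
\alpha_3\mapsto0
$$
defines a homomorphism $\caa\to\pi_*\coo_D$. Since $b_{13}$ and $b_{23}$ have no common zero, it is onto, and its kernel is spanned by $\alpha_3$ and
$$
\theta=\rho+b_{23}\alpha_1-b_{13}\alpha_2,\qquad\text{where }\rho=Q_1(b_{23},-b_{13},0).
$$
Thus $D\subset C$, and $Y\cap D$ is cut out on $Y$ by the nonzero form $\rho$, of degree $-f$.

Again by (\ref{table}), multiplication by $\theta$ sends $\alpha_1,\alpha_2,\alpha_3$ to $\mu_1\alpha_3,\mu_2\alpha_3,\rho\alpha_3$, where
$$\mu_1=b_{23}[11,12]-b_{13}[11,22],\qquad \mu_2=b_{23}[11,22]-b_{13}[12,22].$$
Fix a zero of $\rho$ and vary $b_{11},b_{12},b_{22}$. The values of the three brackets fill a plane in $k^3$, whereas $\mu_1=\mu_2=0$ defines a line. So in general $\mu_1,\mu_2,\rho$ have no common zero, and they define a surjection $\can\to\coo(e_3-f)$ that kills $\can^2$. Its kernel is the ideal of a double line $Z$ on $Y$, of genus $f-e_3-1$.

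We have $C=Z\cup D$ by degree. The length of $Z\cap D$ is $g+1-g(Z)-g(D)=-2f$. As $\ideal{Y}^2\subset\ideal{Z}$, the divisor $Z\cap D$ is at most $2(Y\cap D)$, so the two are equal. Finally, the first stratum contains $X$, and the others are nonempty by Proposition \ref{strata}.
\end{proof}

\begin{prop}\label{multiple}
Suppose that $e_2\ge1$ and $f+2e_2\le n$. Then the strata below are nonempty.
\begin{enumerate}
\item In $S(-1,a-1;a-1)$, $S(-1,a;a-1)$ and $S(0,a;a)$, the general curve is the union of a quasiprimitive $3$-line $W$ and a line $L$. Their intersection has length $\ell=3$, $2$ and $0$ respectively, and $W$ has type $(a,\ell-3-3a-g)$.
\item In $S(a,2a+b;2a)$, with $a\ge1$ and $b\ge0$, the general curve is a quasiprimitive $4$-line of type $(a,b,n-6a-b)$.
\end{enumerate}
\end{prop}

\begin{proof}
In all cases $a=f-e_1\ge1$ and $\deg b_{23}=-a$, while $a_{13}$ and $a_{22}$ have degree at most $-e_2$. So (\ref{shape}) holds and $a_{22}=b_{23}=0$. With $\nu=a_{12}\alpha_1-a_{11}\alpha_2$, the table becomes
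$$
\alpha_1^2=b_{13}\nu+[11,12]\alpha_3,\qquad
\alpha_1\alpha_2=a_{11}b_{22}\alpha_3,\qquad
\alpha_2^2=a_{12}b_{22}\alpha_3,\qquad
\alpha_i\alpha_3=0 .
$$

In (1), the degrees of $(a_{12},b_{13})$ are $(1,0)$, $(0,1)$ and $(0,0)$. The support of $C$ consists of $Y$ and the line $L$ on which $(\alpha_1,\alpha_2,\alpha_3)=(a_{12}b_{13},0,0)$. The element
$$\theta=\alpha_1\nu=a_{12}b_{13}\,\nu-Q_2(a_{12},-a_{11},0)\,\alpha_3$$
vanishes in no fibre when $b_{11},b_{12},b_{22}$ are general. It satisfies $\alpha_1\theta=a_{12}b_{13}\theta$ and $\alpha_2\theta=\alpha_3\theta=0$, so it spans the ideal of a curve $W$ of degree three. On $L$ it restricts to $a_{12}^3b_{13}^2\ne0$. Hence $W$ is supported on $Y$, we have $C=W\cup L$, and $\ell$ is as stated.

Since $\alpha_2^2\ne0$ on $W$, this $3$-line is quasiprimitive. The first quotient of its filtration is $\can/\langle\nu,\alpha_3\rangle\cong\coo(f-e_1)=\coo(a)$. If its type is $(a,b)$, then $g=(-2-3a-b)+\ell-1$, which gives $b$.

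In (2), $a_{12}=0$ and $a_{11}$ is a nonzero constant. So $\can$ is nilpotent, and the saturations of $\can^2$ and $\can^3$ are $\langle\alpha_2,\alpha_3\rangle$ and $\langle\alpha_3\rangle$. Thus $C$ is a quasiprimitive $4$-line with quotients $\coo(e_1),\coo(e_2),\coo(e_3)$.

In both cases the general fibre is curvilinear, so the strata are nonempty.
\end{proof}

\begin{prop}\label{absorb}
\leavevmode
\begin{enumerate}
\item For $g\le-3$, the stratum $S(-1,-1;\lfloor n/2\rfloor)$ is dense in $T$.
\item For $g\le-2$, the double structures on smooth conics form an irreducible family of dimension $13-2g$. Its closure contains every stratum $S(-1,e_2;-2)$ with $e_2\ge0$, and the one with $e_2=\lfloor(n+1)/2\rfloor$ is dense in this closure.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (\ref{nozero}), the sections $x=\alpha_1$ and $y=\alpha_2$ generate, so the stratum is nonempty. It lies in $T$ by Proposition \ref{numerics}, and has dimension $9-3g$ by (\ref{dim}).

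(2) Let $D$ be a conic and $\cak$ a line bundle on $D$ with $\chi(\cak)=-g$. A surjection
\begin{equation}\label{ferrand}
\ideal{D}/\ideal{D}^2=\coo_D(-1)\oplus\coo_D(-2)\to\cak
\end{equation}
defines a curve in $H_{4,g}$. If $D$ is smooth, then $\cak$ is unique and every double structure arises in this way. These curves form an irreducible family of dimension $8+(2-g)+(4-g)-1=13-2g$.

Now take a general pencil for $S(-1,e_2;-2)$, with $0\le e_2\le e_3$. We may assume $Q_1=t_1^2$. By (\ref{table}) the products $\alpha_2^2,\alpha_2\alpha_3,\alpha_3^2$ are scalars, and associativity makes them zero. Then $\alpha_1\alpha_2$ and $\alpha_1\alpha_3$ are nilpotent and have no scalar term:
$$\alpha_1\alpha_2=-b_{23}\alpha_2+b_{22}\alpha_3,\qquad\alpha_1\alpha_3=-b_{33}\alpha_2 .$$
So $\cak=\langle\alpha_2,\alpha_3\rangle$ is an ideal of square zero, defining a curve $D$ of degree two and genus zero. The forms $b_{22}$ and $b_{23}$ are general of positive degree. Hence the action of $\alpha_1$ on $\cak$ is scalar in no fibre, and has distinct eigenvalues in the general fibre. It follows that $\cak$ is a line bundle on $D$ and that $D$ is a reduced conic. The stratum is therefore nonempty by Proposition \ref{strata}, and its general curve is given by a surjection (\ref{ferrand}).

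Deform $D$ to a smooth conic over a smooth pointed curve. The bundle $\cak$ is represented by a divisor supported at smooth points, so it extends after an \'etale base change. Since $e_2\ge0$, we have $H^1(\cak(1))=H^1(\cak(2))=0$, and (\ref{ferrand}) extends too. This proves the containment. For $e_2=\lfloor(n+1)/2\rfloor$, formula (\ref{dim}) gives $13-2g$, which proves density.
\end{proof}

\section{The components and connectedness of $H_{4,g}$}\label{summary}

We can now assemble the two theorems. The schemes $H_{4,3}$ and $H_{4,1}$ are the classical irreducible families of plane quartics and of elliptic quartics with their limits. The next two genera have only a few strata, and we treat them first.

\begin{prop}\label{small}
The scheme $H_{4,0}$ has two components, both of dimension $16$. Their general curves are a rational quartic, and the disjoint union of a plane cubic and a line.

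The scheme $H_{4,-1}$ has three components. One is the family of extremal curves, of dimension $17$. The other two have dimension $16$, and their general curves are the disjoint union of two conics, and the disjoint union of a twisted cubic and a line.
\end{prop}

\begin{proof}
Case (3) of Proposition \ref{numerics} requires $n\ge-1$. So the only possible strata are $S(-2,-1;-2)$, $S(-1,-1;-2)$ and, for $g=-1$, also $S(-1,-1;-1)$. Formula (\ref{dim}) gives $16,16$ for $g=0$, and $17,16,16$ for $g=-1$. The stratum of dimension $17$ is nonempty with nonreduced general curve, by Proposition \ref{double}. In each genus, the smooth curves in the statement form two disjoint nonempty open sets, which must account for the two remaining strata.
\end{proof}

\begin{thm}\label{comps}
For $g\le-2$, the table below lists each irreducible component of $H_{4,g}$ exactly once. Each component is the closure of the stratum in the last column. Here $L,L_i$ are lines, $D$ is a smooth conic, $Z$ is a double line, $W$ is a quasiprimitive $3$-line, $n=-g-3$, and $d(j)=\max(8,5-2j)$.
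\end{thm}

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.45}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|l|l|l|l|}
\hline
Label&General curve&Dimension&Range&$(e_1,e_2;f)$\\ \hline
$G_1$&$D\cup Z$, \ $g(Z)=g-3$,&$15-2g$&&$(-2,-1;-2)$\\
&$D\cap Z$ of length $4$&&&\\ \hline
$G_2$&$L_1\cup_{2P}Z\cup_{2Q}L_2$,&$13-2g$&&$(-1,-1;-2)$\\
&$L_1\cap L_2=\emptyset$, \ $g(Z)=g-2$&&&\\ \hline
$G_3$&$D\cup_{2P}Z$, \ $g(Z)=g-1$&$13-2g$&&$(-1,-1;-1)$\\ \hline
$G_4$&thick $4$-line&$9-3g$&$g\le-3$&$(-1,-1;\lfloor\frac n2\rfloor)$\\ \hline
$G_5$&double structure on $D$&$13-2g$&&$(-1,\lfloor\frac{n+1}2\rfloor;-2)$\\ \hline
$G_6$&$(Z\cup_{2P}L_1)\dcup L_2$, \ $g(Z)=g$&$11-2g$&$g\le-3$&$(-1,0;-1)$\\ \hline
$G_{7,a}$&$W\cup_{3P}L$,&$11-2g-a$&$2\le a\le\frac{-g}3$&$(-1,a-1;a-1)$\\
&$W$ of type $(a,-3a-g)$&&&\\ \hline
$G_{8,a}$&$W\cup_{2P}L$,&$10-2g-a$&$1\le a\le\frac{-g-2}3$&$(-1,a;a-1)$\\
&$W$ of type $(a,-1-3a-g)$&&&\\ \hline
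$G_{9,a}$&$W\dcup L$,&$8-2g-a$&$1\le a\le\frac{-g-3}3$&$(0,a;a)$\\
&$W$ of type $(a,-3-3a-g)$&&&\\ \hline
$G_{10,0}$&$D_1\dcup D_2$, \ $\deg D_i=2$,&$8+d(g+1)$&&$(-1,0;\min(0,n))$\\
&genera $0$ and $g+1$&&&\\ \hline
$G_{10,m}$&$D_1\dcup D_2$, \ $\deg D_i=2$,&$d(-m)+{}$&$1\le m\le\frac{-g-1}2$&$(0,m-1;0)$\\
&genera $-m$ and $g+m+1$&$d(g+m+1)$&&\\ \hline
$G_{11,a,b}$&quasiprimitive $4$-line of type&$7-2g-3a$&$a\ge1$, \ $b\ge0$,&$(a,2a+b;2a)$\\
&$(a,b,-6a-b-g-3)$&&$6a+2b\le n$&\\ \hline
\end{tabular}
\end{center}
\medskip

\begin{proof}
Define each $G$ as the closure in $H_{4,g}$ of its stratum.

\medskip\noindent{\bf Step 1: the rows cover $H_{4,g}$.}
Since $U$ is dense, it suffices to go through Proposition \ref{numerics}. Case (1) gives $G_1$. Case (2) gives $G_2$, $G_3$, and strata contained in $T=G_4$.

In case (3), suppose first that $f=2e_1$. For $e_1=-1$ the stratum lies in $G_5$ by Proposition \ref{absorb}. For $e_1=0$ we get $G_{10,m}$ with $m\ge1$, and for $e_1\ge1$ we get $G_{11,a,b}$.

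Otherwise $e_1+e_2\le f\le e_2$, so $(e_1,f)$ is $(-1,e_2)$, $(-1,e_2-1)$ or $(0,e_2)$. For $e_2\ge1$ these give $G_{7,a}$, $G_{8,a}$ and $G_{9,a}$. For $e_2=0$ the new strata are $S(-1,0;-1)$ and, if $n\ge0$, $S(-1,0;0)$. They give $G_6$ and $G_{10,0}$ when $g\le-3$, and $G_{10,0}$ alone when $g=-2$. The upper bounds on $a$, $b$ and $m$ in the table all express the inequality $f+2e_2\le n$.

\medskip\noindent{\bf Step 2: general curves and dimensions.}
By \S\ref{general}, each row other than the $G_{10,m}$ is nonempty and has the stated general curve. None of these curves is a disjoint union of two curves of degree two.

For $0\le m\le(-g-1)/2$, the disjoint unions of curves of degree two with genera $-m$ and $g+m+1$ form a nonempty subset of $H_{4,g}$. It is open, because a deformation of a disjoint union is a disjoint union of deformations. It thus contains the general curve of some row, necessarily a row $G_{10,m'}$. For such a union,
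$$\caa\cong\coo\oplus\coo(m-1)\oplus\coo\oplus\coo(n-m+1),$$
so $m'=m$.

By Proposition \ref{strata} every row is irreducible, and its dimension is found by substituting the last column in (\ref{dim}). For $G_{11,a,b}$, for instance, the result is
$$16+(3e_2+5e_3-6a-7)-(2e_3-2a-3)-(e_2+e_3-3a-1)=7-2g-3a .$$

\medskip\noindent{\bf Step 3: there are no inclusions.}
Suppose that $G'\subset G$ for two different rows, and mark the invariants of $G'$ with primes. The strata are disjoint, so $\dim G'<\dim G$. All dimensions in the table are at least $16$, so $\dim G>16$.

Put $\varphi=8-2g-2e_1-e_2+\varepsilon$, where $\varepsilon=1$ if $e_2=0$ and $\varepsilon=0$ otherwise. By (\ref{semi}), either $(e_1',e_2')=(e_1,e_2)$ or $2e_1'+e_2'<2e_1+e_2$. Hence $\varphi'\ge\varphi$. In every row the dimension is at least $\varphi$, so
$$\dim G>\dim G'\ge\varphi'\ge\varphi .$$
But each of $G_6$, $G_{7,a}$, $G_{8,a}$, $G_{9,a}$, $G_{10,0}$, $G_{10,1}$ has dimension $\varphi$ or $16$, so $G$ is none of these. Four possibilities remain.
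\begin{enumerate}
\item[(a)] $G$ is one of $G_1,G_2,G_3,G_5$. By (\ref{semi}), $G'$ is also one of these, and $G\ne G_1$. Then $\dim G'\ge13-2g=\dim G$.
\item[(b)] $G=G_4$. All its curves are thick $4$-lines, and the general curve of $G'$ is not.
\item[(c)] $G=G_{10,m}$ with $m\ge2$, of dimension $8-2g$. The only rows of smaller dimension with $e_1'\le0$ are among the $G_{7,a}$, $G_{8,a}$, $G_{9,a}$. Their general curves have smooth points. This is an open condition, and it fails for a union of two double lines.
\item[(d)] $G=G_{11,a,b}$. A limit of $4$-lines is a $4$-line, so $G'$ is $G_4$ or $G_{11,a',b'}$, with $a'\le a$ by (\ref{semi}). Then $\dim G'\ge\dim G$.
\end{enumerate}
Each case is a contradiction.
\end{proof}

There are asymptotically $g^2/24$ pairs $(a,b)$ in the last row, while the other rows contribute $O(|g|)$ components. The second theorem uses only \S\S\ref{covers}--\ref{degen}.

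\begin{thm}\label{connected}
Every nonempty $H_{4,g}$ is connected.
\end{thm}

\begin{proof}
If $g>1$, all the curves are plane quartics by Lemma \ref{special}, and these form an irreducible family. Let $g\le1$, so that no curve is planar. Every connected component contains a curve $C\in U$.

If $g=1$, then $(e_1,e_2,e_3)=(-2,-1,-1)$ by Lemma \ref{special}. Proposition \ref{limits}(1), with $(u,v)=(\alpha_2,\alpha_3)$, connects $C$ to $T$.

Let $g\le0$. If $e_1\ge-1$, Lemma \ref{sections}(1) and Proposition \ref{limits}(1) connect $C$ to $T$. Otherwise $1,\alpha_2,\alpha_2^2,\alpha_3$ is a basis of $B$ by Lemma \ref{special}, and Proposition \ref{limits}(2) connects $C$ to $X$. By Example \ref{bridge}, the families $T$ and $X$ lie in the same connected component.
\end{proof}

We close by locating the family that has dropped out of the list.

\begin{example}\label{correction}
For $g\le-3$, the table of \cite[6.2]{NS} includes the family $G_{7,1}$ of curves $W\cup_{3P}L$ with $W$ of type $(1,-g-3)$. By Theorem \ref{comps}, no component has such a general curve.

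Indeed, putting $a=1$ in the row $G_{7,a}$ gives the stratum $S(-1,0;0)$ of $G_{10,0}$, of dimension $11-2g$. There $a_{22}$ has degree zero and need not vanish. We have $a_{13}=0$, after subtracting a multiple of $Q_2$ from $Q_1$ if $g=-3$. If we impose the single condition $a_{22}=0$, the computation in Proposition \ref{multiple}(1) applies unchanged. It yields a family of curves $W\cup_{3P}L$ inside $G_{10,0}$, of dimension at least $10-2g$. As $G_{7,1}$ is irreducible of dimension $10-2g$ \cite[5.2]{NS}, we conclude that $G_{7,1}\subset G_{10,0}$.

For $g=-3$ such a specialization can be seen on a smooth cubic surface. Take two lines $Y$ and $L$ on it that meet. Since $Y^2=-1$, the divisor $W=3Y$ has type $(1,0)$, and it meets $L$ in length three. The divisor $Y+L$ moves in a pencil whose general member is a smooth conic $D$ disjoint from $Y$. Hence $3Y+L$ is a limit of the disjoint unions $2Y+D$. The argument against this inclusion in \cite{NS} assumes that the double line in $W$ comes from two colliding lines, which is not so here.
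\end{example}

\begin{thebibliography}{MDP}

\bibitem[BF]{BF} C. B\u anic\u a and O. Forster, \emph{Multiplicity structures on space curves}, Contemp. Math. {\bf 58} (1986), 47--64.

\bibitem[B]{B} M. Bhargava, \emph{Higher composition laws III: The parametrization of quartic rings}, Ann. of Math. {\bf 159} (2004), 1329--1360.

\bibitem[CE]{CE} G. Casnati and T. Ekedahl, \emph{Covers of algebraic varieties I}, J. Algebraic Geom. {\bf 5} (1996), 439--460.

\bibitem[DP]{DP} A. Deopurkar and A. Patel, \emph{The Picard rank conjecture for the Hurwitz spaces of degree up to five}, Algebra Number Theory {\bf 9} (2015), 459--492.

\bibitem[Fe]{Fe} D. Ferrand, \emph{Courbes gauches et fibr\'es de rang 2}, C. R. Acad. Sci. Paris {\bf 281} (1975), 345--347.

\bibitem[Fo]{F} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. {\bf 90} (1968), 511--521.

\bibitem[H]{H} R. Hartshorne, \emph{Questions of connectedness of the Hilbert scheme of curves in $\PP^3$}, arXiv:math/0104265.

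\bibitem[HLS]{HLS} R. Hartshorne, P. Lella and E. Schlesinger, \emph{Smooth curves specialize to extremal curves}, Math. Ann. {\bf 361} (2015), 459--476.

\bibitem[HS]{HS} R. Hartshorne and E. Schlesinger, \emph{Curves in the double plane}, Comm. Algebra {\bf 28} (2000), 5655--5676.

\bibitem[LS]{LS} P. Lella and E. Schlesinger, \emph{The Hilbert schemes of locally Cohen-Macaulay curves in $\PP^3$ may after all be connected}, Collect. Math. {\bf 64} (2013), 363--372.

\bibitem[MDP]{MDP} M. Martin-Deschamps and D. Perrin, \emph{Le sch\'ema de Hilbert des courbes gauches localement Cohen-Macaulay n'est (presque) jamais r\'eduit}, Ann. Sci. \'Ecole Norm. Sup. {\bf 29} (1996), 757--785.

\bibitem[N]{N} S. Nollet, \emph{The Hilbert schemes of degree three curves}, Ann. Sci. \'Ecole Norm. Sup. {\bf 30} (1997), 367--384.

\bibitem[NS]{NS} S. Nollet and E. Schlesinger, \emph{Hilbert schemes of degree four curves}, Compositio Math. {\bf 139} (2003), 169--196. All numbering and comparisons here refer to arXiv:math/0112167 (December 2001).

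\bibitem[W]{W} M. M. Wood, \emph{Parametrizing quartic algebras over an arbitrary base}, Algebra Number Theory {\bf 5} (2011), 1069--1094.

\end{thebibliography}

\end{document}
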